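\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Db}{\mathrm{D}^b}
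\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Makarova--Meng Theorem\\ on the Kronecker Moduli Sixfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarova and Meng found a full strong Lefschetz collection of thirteen vector bundles on the
moduli space of representations of the 3-Kronecker quiver with dimension vector $(2,3)$.
We give a short proof of their theorem. Strong exceptionality is deduced from Bott's theorem on
$\Gr(3,6)$, of which the moduli space is a quotient by $SL_2$. Fullness is obtained by pushing
forward line bundles from a $\PP^1$-bundle and from a determinantal divisor in it.
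\end{abstract}

\tableofcontents

\section{Introduction}

King's construction \cite{King} attaches to an acyclic quiver, a dimension vector and a coprime
stability parameter a smooth projective variety with a universal representation. One would like
to describe its derived category in terms of the universal bundles.

This article concerns the quiver with two vertices and three parallel arrows, the dimension vector
$(2,3)$ and the stability parameter $(3,-2)$, over $\CC$. The moduli space $Y$ is a Fano sixfold of
index $3$. It is also known as the variety of determinantal nets of conics, and as the variety of
abelian planes in $\mathfrak{sl}_3$. Let $W$ be the three-dimensional space of arrows and let
$\rho:\cU_1\otimes W^*\to\cU_2$ be the universal representation. We remove the ambiguity of a twist
by requiring $\det\cU_1\cong\det\cU_2$, and we put $\cO_Y(1)=\det\cU_1^*$. Our purpose is to reprove
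the following result.

\begin{thm}[Makarova--Meng {\cite[Theorem 1.1]{MM}}]\label{main}
The sequence
\begin{multline}\label{collection}
\big\langle\,\cO_Y,\ \cU_2^*,\ \cU_1^*,\ \cU_2(1),\ \mathfrak{sl}(\cU_1)(1),\quad
\cO_Y(1),\ \cU_2^*(1),\ \cU_1^*(1),\ \cU_2(2),\\
\cO_Y(2),\ \cU_2^*(2),\ \cU_1^*(2),\ \cU_2(3)\,\big\rangle
\end{multline}
is a full strong exceptional Lefschetz collection in $\Db(Y)$.
\end{thm}

\paragraph{Outline of the Proof.}
We write $Y$ as a GIT quotient of $\Gr(3,6)$ by $SL_2$. There are only two unstable strata, and up to
trivial factors the bundles in \eqref{collection} are twists of exterior powers of the universal
quotient bundle. Teleman Quantization and one application of Bott's theorem then control all
$\Ext$ groups out of the first nine bundles. The remaining groups reduce to these by a twist, by
Serre duality, or by one four-term exact sequence.

For fullness, let $\cC$ be the subcategory generated by \eqref{collection}, and consider the objects
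on $X=\PP_Y(\cU_1)$ whose direct image lies in $\cC$. The variety $X$ maps to $\PP^7$ and contains
a determinantal divisor $D$ which maps to $\PP^2\times\PP^2$. Nine line bundles on $D$ and eight on $X$
have direct images that are visibly built from the collection. Koszul complexes on $\PP^2$ and $\PP^7$
produce from them enough line bundles to force the orthogonal of $\cC$ to vanish.

Beyond standard facts about GIT and derived categories, we use only the theorems of Teleman and
Bott. No result of \cite{MM} is assumed.

\paragraph{Structure of the article.}
Section~\ref{sec:quiver} recalls the construction of $Y$ and Teleman Quantization.
Section~\ref{sec:Y} describes $Y$ as a quotient of the Grassmannian and collects what we need
about $X$ and $D$. Theorem~\ref{main} is proved in Section~\ref{sec:derived}.

\paragraph{Related works.}
For the geometry of $Y$ see \cite{EPS,Drezet,IM}, and for applications of Theorem~\ref{main} see
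\cite{Meng1,Meng2}. The only earlier proof that we know is the one in \cite{MM}. It establishes
exceptionality by a series of cohomology computations on $X$, together with Teleman Quantization on
the space of representations (as in \cite{BBFPR}) and Riemann--Roch. For fullness it covers $Y$ by
hyperplane sections of the $\mathrm G_2$-Grassmannian, whose derived categories come from homological
projective duality, and follows a chain of mutations by restricting to a del Pezzo surface. The
present proof needs no Chow ring, Riemann--Roch computation, covering family or chain of mutations.

Several ingredients are borrowed. The idea of working on $X$ is taken from \cite{MM}, where it is
credited to Kuznetsov; the sequences \eqref{res b}, \eqref{res c} and \eqref{four} also appear there, up
to twist. The map $X\to\PP^7$ is in fact the blow up of $\PP^2\times\PP^2$, with exceptional divisor $D$
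\cite{IM,MM}. We do not use this, but our fullness argument is modelled on Orlov's blow up formula
\cite{Orlov}, and its last step follows Van den Bergh \cite[\S3.2]{VdB}. The complex in our proof of
\eqref{four} is a form of the Gulliksen--Neg{\aa}rd complex \cite{GN}. Finally, the bundles that we use
on $\Gr(3,6)$ and on $\PP^2\times\PP^2$ come, up to twist and duality, from known Lefschetz
collections \cite{Fonarev,Rennemo}.

\section{Quiver Moduli Spaces}\label{sec:quiver}

\subsection{Classical Construction}

Let $A$ be a two-dimensional vector space. A representation of dimension vector $(2,3)$ is a linear map
$A\otimes W^*\to\CC^3$. It is destabilized precisely by the subrepresentations of dimension $(a,b)$ with
$3a>2b$. So it is stable if and only if
\begin{equation}\label{stability}
\text{it is surjective, and its restriction to $v\otimes W^*$ has rank $\geq2$ for all $0\neq v\in A$.}
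\end{equation}
The stable representations form a principal $(GL(A)\times GL_3)/\CC^*$-bundle over the smooth projective
sixfold $Y$; see \cite{King,Reineke}.

\subsection{Teleman Quantization}

We only need the group $\Gamma=SL(A)$. Write $A=A_+\oplus A_-$ as a sum of two lines, and let
$\lambda(t)\in\Gamma$ act on $A_\pm$ by $t^{\pm1}$. All weights below are weights of $\lambda$.

Suppose that $\Gamma$ acts on a smooth projective variety $M$ with a linearized ample line bundle $L$. For
each component $Z$ of the fixed locus of $\lambda$ on which $L$ has negative weight, put
\[
S_Z=\Gamma\cdot\{x\in M\mid \lim_{t\to0}\lambda(t)x\in Z\}.
\]
These are the Kempf--Ness strata \cite[\S\S12--13]{Kirwan}. They are smooth and their union is the unstable
locus. The normal bundle of $S_Z$ along $Z$ is the negative weight part of $T_M|_Z$ modulo the negative root
space of $\mathfrak{sl}(A)$, which is a line of weight $-2$. Let $\eta_Z$ be the weight of
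$\det N^*_{S_Z/M}$ along $Z$.

\begin{thm}[{Teleman \cite{Teleman}; see \cite[Theorem 3.29]{HL}}]\label{teleman}
Let $P$ be an equivariant vector bundle on $M$. If for every such $Z$ all weights of $P|_Z$ are less than
$\eta_Z$, then the restriction $\rH^\bullet(M,P)^\Gamma\to\rH^\bullet(M^{ss},P)^\Gamma$ is an isomorphism.
\end{thm}

\section{The moduli space \texorpdfstring{$Y$}{Y}}\label{sec:Y}

\begin{notation}
We abbreviate
\[
\cF=\cU_2^*,\qquad \cE=\cU_1^*,\qquad \cG=\cU_2(1),\qquad \cS=\mathfrak{sl}(\cU_1)(1)\cong\Sym^2\cE,
\qquad \cA=(\cO_Y,\cF,\cE,\cG).
\]
Thus \eqref{collection} reads $\langle\cA,\cS,\cA(1),\cA(2)\rangle$. Projective bundles parametrize lines,
and pullbacks are usually omitted from the notation.
\end{notation}

\subsection{Setup of Teleman Quantization for \texorpdfstring{$Y$}{Y}}

Let $\Gr\cong\Gr(3,6)$ be the Grassmannian of three-dimensional quotients of $A\otimes W^*$. Denote by $\cQ$
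the universal quotient bundle and put $L=\det\cQ$. The fixed locus of $\lambda$ has components
$Z_0,\dots,Z_3$, where $Z_r$ consists of the direct sums of an $r$-dimensional quotient of $A_+\otimes W^*$
and a $(3-r)$-dimensional quotient of $A_-\otimes W^*$. On $Z_r$ the bundle $\cQ$ has weight $1$ with
multiplicity $r$ and weight $-1$ with multiplicity $3-r$. So $L$ has weight $2r-3$, and the strata come from
$Z_0$ and $Z_1$. The negative part of the tangent space along $Z_r$ has dimension $(3-r)^2$ and weight $-2$,
whence
\[
\eta_{Z_r}=2\big((3-r)^2-1\big).
\]

A point of $\Gr$ flows to $Z_r$ exactly when the image of $A_+\otimes W^*$ in the quotient has dimension $r$.
Hence $\Gr^{ss}$ is the locus described by \eqref{stability}, and $\Gr^{ss}\to Y$ is a principal
$PGL(A)$-bundle. An equivariant bundle $P$ on which $-1\in\Gamma$ acts trivially descends to $Y$, and the
descended bundle has cohomology $\rH^\bullet(\Gr^{ss},P)^\Gamma$. The bundles $A\otimes L^{-1}$ and
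$\cQ\otimes L^{-1}$ both have determinant $L^{-2}$, so they descend to $\cU_1$ and $\cU_2$. In particular
$\cO_Y(1)$ is the descent of $L^2$ and is ample, and $\omega_{\Gr}=L^{-6}$ gives $\omega_Y=\cO_Y(-3)$.
Table~\ref{weights} lists the other bundles and their weights.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c||c|}
\hline
on $Y$ & $\cF$ & $\cE$ & $\cG$ & $\cS$ & $\cO_Y(1)$ & \\
on $\Gr$ & $\wedge^2\cQ$ & $A^*\otimes L$ & $\cQ\otimes L$ & $\Sym^2A^*\otimes L^2$ & $L^2$ & $\eta$\\
\hline
$Z_0$ & $-2,-2,-2$ & $-2,-4$ & $-4,-4,-4$ & $-4,-6,-8$ & $-6$ & $16$\\
$Z_1$ & $0,0,-2$ & $0,-2$ & $0,-2,-2$ & $0,-2,-4$ & $-2$ & $6$\\
\hline
\end{tabular}
\caption{Weights along the two strata}\label{weights}
\end{table}

\subsection{The \texorpdfstring{$\PP^1$-bundle $X=\PP_Y(\cU_1)$}{P1-bundle X}}

Let $\pi:X\to Y$ be the projection, $\cO(-\tau)\subset\cU_1$ the tautological line bundle, and
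$\cO(H)=\pi^*\cO_Y(1)$. Then $\cU_1/\cO(-\tau)=\cO(\tau-H)$. Restricting $\rho$ gives a map of rank three
bundles
\[
\varphi:W^*\otimes\cO(-\tau)\to\cU_2 .
\]
A point of $X$ is represented by a pair of linear maps $\varphi_1,\varphi_2:W^*\to\CC^3$, namely
$\varphi_i=\rho(v_i\otimes-)$ for a basis $v_1,v_2$ of the fiber of $\cU_1$ with $v_1\in\cO(-\tau)$.
By \eqref{stability}, the pairs that occur are those for which $\im\varphi_1+\im\varphi_2=\CC^3$ and every
nontrivial linear combination of $\varphi_1,\varphi_2$ has rank at least $2$. They form an open subset of the
space of all pairs. It meets the irreducible hypersurface $\det\varphi_1=0$, for instance at
\begin{equation}\label{example}
\varphi_1=\diag(0,1,1),\qquad\varphi_2=\diag(1,0,1).
\end{equation}
Therefore $D=\{\det\varphi=0\}$ is an irreducible divisor in $X$, of class $3\tau-H$.

Since $\varphi$ has rank at least $2$ everywhere, it is locally of the form $\diag(1,1,f)$. Thus
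$\cM=\coker\varphi$ is a line bundle on $D$, and
$\coker\varphi^*=\mathcal{E}xt^1(\cM,\cO_X)=\cM^{-1}(D)$. The line bundle $\cM(H-\tau)$ is a quotient of
$W^*\otimes\cO_D$, because $\rho$ is surjective. The line bundle $\cM^{-1}(D-\tau)$ is a quotient of
$W\otimes\cO_D$, because $\varphi^*$ has target $W\otimes\cO(\tau)$. These two quotients define a morphism
\[
p:D\to\PP(W)\times\PP(W^*),\qquad
(\varphi_1,\varphi_2)\mapsto\big(\varphi_2^{-1}(\im\varphi_1),\ \ker\varphi_1\big),
\]
where points of $\PP(W)$ are viewed as planes in $W^*$. Writing $\cO_D(i,j)=p^*\cO(i,j)$, we have
\[
\cO_D(1,0)=\cM(H-\tau),\qquad \cO_D(0,1)=\cM^{-1}(D-\tau),\qquad \cO_D(1,1)=\cO_D(\tau).
\]

\begin{lemma}\label{sigma}
There is a morphism $\sigma:X\to\PP^7$ with $\sigma^*\cO(1)=\cO(\tau)$, all of whose fibers have dimension at
most $2$. The line bundle $\cO(H)$ is globally generated.
\end{lemma}

\begin{proof}
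Consider the class of $\adj(\varphi_1)\circ\varphi_2$ in the eight-dimensional space
$\End(W^*)/\CC\cdot\mathrm{Id}$, where $\adj$ is the adjugate. This class is quadratic in $v_1$, linear in
$v_2$ modulo $v_1$, and takes values in $\det\cU_2=\cO(-H)$. It therefore defines a map
\[
\cO(-\tau)=\cO(-2\tau)\otimes\cO(\tau-H)\otimes\cO(H)\to
\big(\End(W^*)/\CC\cdot\mathrm{Id}\big)\otimes\cO_X .
\]
This map vanishes nowhere. Indeed, if $\varphi_1$ is invertible, then $\adj(\varphi_1)\varphi_2$ is not a scalar
because $\varphi_2$ is not a multiple of $\varphi_1$. If $\varphi_1$ has rank $2$, then $\adj(\varphi_1)$ has
kernel $\im\varphi_1\not\supset\im\varphi_2$, so $\adj(\varphi_1)\varphi_2$ has rank one. This gives $\sigma$.
As $\cO(\tau)$ is globally generated, so are $\cU_1^*$ and its determinant.

A curve $C$ contracted by $\sigma$ has $\tau\cdot C=0$. It is then not a fiber of $\pi$, so
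$D\cdot C=-H\cdot C<0$ and $C\subset D$. Since $p^*\cO(1,1)=\cO_D(\tau)$, every positive-dimensional component
of a fiber of $\sigma$ lies in a fiber of $p$. Now $p$ is $GL(W)$-equivariant, and its target has two orbits:
an open one of dimension $4$, and the incidence variety, of dimension $3$. The point \eqref{example} maps to
the open orbit. As $D$ is irreducible of dimension $6$, the preimages of the two orbits have dimension $6$ and
at most $5$. By homogeneity, all fibers of $p$ have dimension at most $2$.
\end{proof}

\subsection{Direct Images}

The standard formulas for a $\PP^1$-bundle, together with $\cU_1\cong\cE(-1)$, give
\begin{equation}\label{push}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
k & -4 & -3 & -2 & -1 & 0 & 1 & 2\\ \hline
\rR\pi_*\cO(k\tau) & \cS(-3)[-1] & \cE(-2)[-1] & \cO_Y(-1)[-1] & 0 & \cO_Y & \cE & \cS
\end{array}
\end{equation}

\begin{lemma}\label{nine}
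We have $\rR\pi_*\cO_D(-1,-1)\cong\cS(-2)$ and $\rR\pi_*\cO_D(2,2)\cong\cS$. For each of the nine pairs
\begin{equation}\label{pairs}
(i,j)=(-1,0),\ (0,0),\ (1,0),\quad (0,1),\ (1,1),\ (2,1),\quad (0,-1),\ (1,2),\ (2,2),
\end{equation}
the object $\rR\pi_*\cO_D(i,j)$ lies in the triangulated subcategory generated by $\cA(-1)$, $\cA$ and $\cS$.
\end{lemma}

\begin{proof}
The maps $\det\varphi$, $\varphi$ and $\varphi^*$ give, for every $k$, exact sequences
\begin{gather}
0\to\cO(H+(k-3)\tau)\to\cO(k\tau)\to\cO_D(k,k)\to0,\label{res a}\\
0\to W^*\otimes\cO(H+(k-2)\tau)\to\cG((k-1)\tau)\to\cO_D(k+1,k)\to0,\label{res b}\\
0\to\cF((k-1)\tau)\to W\otimes\cO(k\tau)\to\cO_D(k,k+1)\to0.\label{res c}
\end{gather}
By \eqref{push}, the direct images of the first two terms are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & \cO_D(k,k) & \cO_D(k+1,k) & \cO_D(k,k+1)\\ \hline
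k=-1 & \cS(-2)[-1],\ \ 0 & W^*\otimes\cE(-1)[-1],\ \ \cG(-1)[-1] & \cF(-1)[-1],\ \ 0\\
k=0 & \cE(-1)[-1],\ \ \cO_Y & W^*\otimes\cO_Y[-1],\ \ 0 & 0,\ \ W\otimes\cO_Y\\
k=1 & \cO_Y[-1],\ \ \cE & 0,\ \ \cG & \cF,\ \ W\otimes\cE\\
k=2 & 0,\ \ \cS & &
\end{array}
\]
All the claims can be read off from this table.
\end{proof}

\begin{lemma}
For every $k\in\ZZ$ there is an exact sequence on $Y$
\begin{equation}\label{four}
0\to\cS(k-1)\to W^*\otimes\cF(k)\to W\otimes\cG(k)\to\cS(k)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $k=0$. We compute the direct image of $K=\rR\mathcal{H}om_X(\cM,\cM)(H-\tau)$ in two ways.
The resolution of $\cM$ by $\varphi$ represents $K$ by a complex
\[
W^*\otimes\cF(H-2\tau)\to\big(\End(W^*)\otimes\cO_X\oplus\mathcal{E}nd(\cU_2)\big)(H-\tau)\to W\otimes\cG
\]
in degrees $-1,0,1$. By \eqref{push}, its terms have direct images $W^*\otimes\cF[-1]$, $0$ and $W\otimes\cG$.
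So $\rR\pi_*K$ is a complex $W^*\otimes\cF\to W\otimes\cG$ in degrees $0,1$.

On the other hand, $\cM$ is a line bundle on the Cartier divisor $D$. So the cohomology sheaves of $K$ are
$\cO_D(H-\tau)=\cO_D(-1,-1)(H)$ in degree $0$ and $\cO_D(D+H-\tau)=\cO_D(2,2)$ in degree $1$. By
Lemma~\ref{nine}, their derived direct images are the sheaves $\cS(-1)$ and $\cS$. These are therefore the
kernel and the cokernel of $W^*\otimes\cF\to W\otimes\cG$.
\end{proof}

\section{Derived Category}\label{sec:derived}

A sequence $P_1,\dots,P_n$ is \emph{exceptional} if $\Ext^\bullet(P_i,P_i)=\CC$ and $\Ext^\bullet(P_i,P_j)=0$
for $i>j$. It is \emph{strong} if in addition all $\Ext^m(P_i,P_j)$ with $m\neq0$ vanish, and \emph{full} if it
generates $\Db(Y)$ as a triangulated category. It is \emph{Lefschetz} if it consists of blocks twisted by
$\cO_Y,\cO_Y(1),\dots$, each block being an initial segment of the preceding one. The sequence
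\eqref{collection} has this shape, with blocks $(\cA,\cS)$, $\cA$, $\cA$. So Theorem~\ref{main} follows from
Theorems~\ref{exceptional} and~\ref{full} below.

\subsection{Exceptional Collection}

For $k\in\ZZ$ and $i=0,1,2$, define a bundle on $\Gr$ by $\cB_{3k+i}=\wedge^i\cQ\otimes L^k$.

\begin{lemma}\label{bott}
Suppose that $e-d\geq-10$. Then $\Ext^{>0}_{\Gr}(\cB_d,\cB_e)=0$, and $\Hom_{\Gr}(\cB_d,\cB_e)$ is $0$ for
$e<d$ and $\CC$ for $e=d$.
\end{lemma}

\begin{proof}
Let $\alpha=(\alpha_1\geq\alpha_2\geq\alpha_3)$. By Bott's theorem \cite{Bott}, the Schur bundle
$\Sigma^\alpha\cQ$ has no higher cohomology if $\alpha_3\geq0$, and it is acyclic if the sequence
$(\alpha_1+5,\alpha_2+4,\alpha_3+3,2,1,0)$ has a repeated entry.

The bundle $\cB_d^*\otimes\cB_e$ is a direct sum of bundles $\Sigma^\alpha\cQ$ with
$\alpha_1+\alpha_2+\alpha_3=e-d$ and $\alpha_1-\alpha_3\leq2$. Since $e-d\geq-10$, this forces
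$\alpha_3\geq-4$. If $-3\leq\alpha_3\leq-1$ then $\alpha_3+3\in\{0,1,2\}$, and if $\alpha_3=-4$ then
$\alpha_2+4\in\{0,1,2\}$. So only the summands with $\alpha_3\geq0$ contribute, and only to $\rH^0$. There are
none if $e<d$. If $e=d$, the only one is the trivial summand, which occurs once because $\cB_d$ is irreducible.
\end{proof}

\begin{thm}\label{exceptional}
The collection \eqref{collection} is strong exceptional.
\end{thm}

\begin{proof}
By Table~\ref{weights}, the bundles $\cO_Y,\cF,\cE,\cG,\cS$ are the descents of
\[
\cB_0,\qquad\cB_2,\qquad A^*\otimes\cB_3,\qquad\cB_4,\qquad\Sym^2A^*\otimes\cB_6,
\]
and twisting by $\cO_Y(1)$ raises the index by $6$. So each member of \eqref{collection} has the form
$R\otimes\cB_d$, with $R$ an irreducible representation of $\Gamma$. The index $d$ increases strictly along
the collection, except that $\cS$ and $\cO_Y(1)$ share the index $6$.

\textbf{Step 1.} \textit{Morphisms from the first nine bundles.}
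Let $P=R\otimes\cB_d$ be one of $\cA,\cS,\cA(1)$, and let $P'=R'\otimes\cB_e$ be any member of the collection.
The weights of $P$ are at least $-10$ on $Z_0$ and at least $-4$ on $Z_1$, while those of $P'$ are nonpositive.
Since $10<16$ and $4<6$, Theorem~\ref{teleman} applies to $P^*\otimes P'$ and gives
\[
\Ext^\bullet_Y(P,P')=\big(\Hom(R,R')\otimes\Ext^\bullet_{\Gr}(\cB_d,\cB_e)\big)^\Gamma .
\]
Here $d\leq10$ and $e\geq0$, so Lemma~\ref{bott} applies. The right-hand side is concentrated in degree $0$.
It vanishes if $e<d$, and it equals $\Hom_\Gamma(R,R')$ if $e=d$. By Schur's lemma, it is $\CC$ for $P'=P$ and
zero whenever $P'$ precedes $P$.

\textbf{Step 2.} \textit{Morphisms from the last four bundles.}
Let $P=V(2)$ with $V$ in $\cA$. If $P'$ is in $\cA(1)$ or $\cA(2)$, a twist by $\cO_Y(-1)$ reduces us to Step~1.
If $P'$ is in $\cA$, then Serre duality and Step~1 give
\[
\Ext^m(V(2),P')=\Ext^{6-m}(P'(1),V)^*=0\quad\text{for all }m .
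\]
Finally, by Step~1 the functor $\Ext^\bullet(V(2),-)$ kills $\cF(1)$, $\cG(1)$ and $\cS(1)$. By \eqref{four}
with $k=1$, it also kills $\cS$.
\end{proof}

\subsection{Fullness of the Exceptional Sequence}

Let $\cC\subset\Db(Y)$ be the triangulated subcategory generated by \eqref{collection}. We consider the
triangulated subcategory
\[
\tC=\{K\in\Db(X)\mid\rR\pi_*K\in\cC\}.
\]
We will repeatedly use the following observation. If a line bundle $\ell$ is generated by $n$ sections, then
their Koszul complex is exact, and so any $n$ consecutive objects $K\otimes\ell^a$ generate all the objects
$K\otimes\ell^a$, $a\in\ZZ$.

\begin{proposition}\label{lines}
The category $\tC$ contains $\cO(a\tau+bH)$ for all $a\in\ZZ$ and $b=1,2,3$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{We have $\cO_D(i,j)(bH)\in\tC$ for all $i,j\in\ZZ$ and $b=1,2$.}
The sequences \eqref{four} with $k=1,2$ show that $\cS(1)$ and $\cS(2)$ lie in $\cC$. So $\cC$ contains
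$\cA(b-1)$, $\cA(b)$ and $\cS(b)$, and Lemma~\ref{nine} proves the claim for the nine pairs \eqref{pairs}.
Each of $\cO_D(1,0)$ and $\cO_D(0,1)$ is generated by three sections. The first six pairs therefore give all
$(i,0)$ and all $(i,1)$. Adding $(0,-1)$, $(1,2)$ and $(2,2)$, we have three consecutive values of $j$ for each
of $i=0,1,2$. This gives all $(i,j)$ with $i=0,1,2$, and then all $(i,j)$.

\textbf{Step 2.} \textit{We have $\cO(d\tau-bD)\in\tC$ for all $d\in\ZZ$ and $b=1,2,3$.}
Note that $\cO(d\tau-bD)=\cO((d-3b)\tau+bH)$, so this is the assertion of the proposition. Apply Step~1 to the
sequences
\[
0\to\cO(d\tau-(b+1)D)\to\cO(d\tau-bD)\to\cO_D(d-3b,d-3b)(bH)\to0,\qquad b=1,2 .
\]
We see that for fixed $d$, if the claim holds for one $b\in\{1,2,3\}$, then it holds for all three.
For $1\leq d\leq8$ take $b=\lceil d/3\rceil$. By \eqref{push}, the direct images of these eight line bundles are
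\[
\cO_Y[-1],\quad0,\quad\cO_Y(1),\quad\cO_Y(1)[-1],\quad0,\quad\cO_Y(2),\quad\cO_Y(2)[-1],\quad0,
\]
and they lie in $\cC$. So the claim holds for eight consecutive values of $d$. By Lemma~\ref{sigma}, $\cO(\tau)$
is generated by eight sections, and the claim follows for all $d$.
\end{proof}

\begin{thm}\label{full}
The collection \eqref{collection} is full.
\end{thm}

\begin{proof}
The subcategory $\cC$ is admissible by Theorem~\ref{exceptional}. So it is enough to show that an object
$N\in\Db(Y)$ with $\Ext^\bullet(N,\cC)=0$ is zero. Put $K=\pi^*N^\vee$, where $N^\vee$ is the derived dual. By
Proposition~\ref{lines}, for all $a\in\ZZ$ and $b=1,2,3$,
\[
\rH^\bullet\big(\PP^7,\rR\sigma_*(K(bH))\otimes\cO(a)\big)=\Ext^\bullet_Y\big(N,\rR\pi_*\cO(a\tau+bH)\big)=0 .
\]
Hence $\rR\sigma_*(K(bH))=0$ for $b=1,2,3$.

Fix a point $s\in\PP^7$. By Lemma~\ref{sigma}, three general sections of $\cO(H)$ have no common zero on
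$\sigma^{-1}(s)$. Since $\sigma$ is proper, they generate $\cO(H)$ on the preimage of a neighborhood of $s$.
Their Koszul complex shows that $\rR\sigma_*(K(bH))$ vanishes on this neighborhood for every $b\in\ZZ$. As $s$
was arbitrary, we get
\[
\Ext^\bullet_Y(N,\cO_Y(b))=\rH^\bullet(X,K(bH))=0\quad\text{for all }b\in\ZZ .
\]
Since $\cO_Y(1)$ is ample, $N=0$.
\end{proof}

\begin{remark}
The variant $\langle\mathfrak{sl}(\cU_1),\cA,\cA(1),\cA(2)\rangle$ considered in \cite{MM} is also full and
strong exceptional. Here $\mathfrak{sl}(\cU_1)=\cS(-1)$, so fullness follows from \eqref{four} with $k=0$.
Step~1 of the proof of Theorem~\ref{exceptional} applies verbatim to $P'$ in $\cA(3)$, so
$\Ext^{>0}(\cS,V(t))=0$ for $V$ in $\cA$ and $t=1,2,3$. Moreover $\Ext^\bullet(V(t),\cS)=0$ for these $t$, the
case $t=3$ being Serre dual to $\Ext^\bullet(\cS,V)=0$.
\end{remark}

\end{document}
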